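\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lone}{\ell^{\,1}}
\newcommand{\linf}{\ell^{\,\infty}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Expanders and the structure of injective $L^1(G)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

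\begin{document}
\maketitle

\begin{abstract}
We prove that, for each non-amenable locally compact group $G$, there is $k\in\N$ such that $E^k$ is isomorphic to $\linf(E)$ for every faithful, injective Banach left $L^1(G)$-module $E$. Further, every injective module with non-zero action contains $\linf$, and every flat module with non-zero action contains a complemented copy of $\lone$. We can take $k=1$ if $G$ has a discrete, non-abelian free subgroup, or if $E$ is the dual of a separable space. The proof rests on a construction of lossless expanders over $G$. This construction also shows that every pseudo-amenable group is amenable, which settles a problem arising in work of Dales and Polyakov.

(2020) Subject classification: 46H25, 43A07, 43A20, 46B03.
\end{abstract}

\section{Introduction}

\noindent Throughout, $G$ denotes a locally compact group with left Haar measure $m$, and modules are Banach modules over $L^1(G)$. When $G$ is amenable, all dual modules are injective and all modules are flat. Injective modules also exist when $G$ is not amenable, $L^\infty(G)$ being an example, and it is natural to ask which Banach spaces can then occur.

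Dales and Polyakov \cite{DP} showed that, for discrete $G$ and $1<p<\infty$, the injectivity of $\ell^{\,p}(G)$ forces a combinatorial condition on $G$ that they called `pseudo-amenability'. Dales, Daws, Pham, and Ramsden \cite[Theorems 9.6 and 9.8]{DDPR} then proved, for all $G$ and $1<p<\infty$, that the injectivity and the flatness of $L^p(G)$ are each equivalent to the amenability of $G$. The strongest result in this direction that we know is due to Racher \cite{Racher}: $G$ is amenable whenever it has a non-trivial injective module which is reflexive as a Banach space. These theorems do not decide whether pseudo-amenable groups are amenable. That question is noted in \cite[\S1]{DDPR} and is recorded as open by Pham \cite[\S5]{Pham}; see also \cite{Vujicic}.

In this paper, we shall remove every hypothesis on the underlying Banach space, and describe that space instead. Our main result, Theorem \ref{main}, states that, for each non-amenable $G$, there is $k\in\N$, depending only on $G$, such that
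\[
E \text{ is faithful and injective}\quad\Longrightarrow\quad E^k\cong\linf(E)\,.
\]
Here $\cong$ denotes isomorphism of Banach spaces. For countable, discrete $G$, the space $\linf(E)$ always carries a faithful, injective module structure, and so this classifies the underlying spaces up to finite powers. We shall also see that `reflexive' in Racher's theorem can be replaced by `containing no copy of $\linf$'. Thus, for example, a non-amenable group has no separable and no weakly sequentially complete injective module with non-zero action. The space $\linf$ cannot be replaced by a larger one, because $L^\infty(G)\cong\linf$ for infinite, second countable $G$.

The main step is combinatorial, and is carried out in \S\ref{expanders}. One consequence, given in \S\ref{pseudo}, is that each non-amenable $G$ has a constant $\delta>0$ and arbitrarily large finite subsets $F$ such that
\[
m(FC)\ge\delta\abs{F}m(C)\quad\text{for every compact subset $C$ of $G$}\,.
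\]
Hence \emph{pseudo-amenability is the same as amenability}.

In the final section \S\ref{one}, we shall obtain $E\cong\linf(E)$, and so an exact classification, when $G$ has a discrete, non-abelian free subgroup, when $E$ is the dual of a separable space, and when $E\cong E^2$. We have not been able to decide whether $k=1$ is always possible.
\medskip

Several ideas are borrowed. A single stage of our construction combines a spectral estimate with a finite random `gadget', as in the lossless expanders of Golowich \cite{Golowich} and of Cohen, Roth, and Ta-Shma \cite{CRT}, which follow \cite{CRVW}. The passage from expansion to embeddings of $\lone$-spaces is in the spirit of \cite{BGIKS} and \cite{Dor}. The closest earlier result about non-amenable groups that we know is the theorem of Bartholdi \cite{Bartholdi} that some free module over the group ring embeds in one of smaller rank; related isoperimetric estimates are in \cite{GGMT}. As we understand it, the recent solution of Dixmier's problem \cite{OpenAI} also combines sparsity with a random compression; we use no result from that work. The additional point here is that the losses of successive stages can be made summable, so that infinitely many stages can be composed.

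\section{Background and notation}

\noindent We collect here our notation and the standard results that will be quoted.

\subsection{Banach spaces}

\noindent We write $\N_n=\{1,\ldots,n\}$, and $\chi_B$ for the characteristic function of a set $B$. For Banach spaces $E$ and $F$, the dual of $E$ is $E'$, and $\B(E,F)$ is the space of bounded operators from $E$ to $F$. The spaces of bounded and of absolutely summable sequences in $E$ are $\linf(E)$ and $\lone(E)$. The following is a case of Pe{\l}czy\'nski's decomposition method.

\begin{lemma}\label{decomposition}
Suppose that $\linf(E)$ is isomorphic to a complemented subspace of $E^k$. Then $E^k\cong\linf(E)$.
\end{lemma}
\begin{proof}
Set $Z=\linf(E)$, so that $Z\cong Z\oplus Z\cong Z\oplus E^k$. If $E^k\cong Z\oplus Y$, then $E^k\cong Z\oplus Z\oplus Y\cong Z\oplus E^k\cong Z$.
\end{proof}

The two parts of the next theorem are due to Rosenthal \cite{Rosenthal} and to Bessaga and Pe{\l}czy\'nski \cite{BP}, respectively.

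\begin{theorem}\label{classical}
Let $E$ be a Banach space.
\begin{enumerate}
\item If some operator in $\B(\linf,E)$ is not weakly compact, then $E$ contains an isomorphic copy of $\linf$.
\item If $E'$ contains an isomorphic copy of $c_0$, then $E$ contains a complemented copy of $\lone$. \qed
\end{enumerate}
\end{theorem}

\subsection{Group algebras}

\noindent We set $A=(L^1(G),\star)$. \emph{Finite powers of $A$ always carry the $\lone$-sum norm.} For $s\in G$ and a function $f$ on $G$, set $(s\cdot f)(t)=f(s^{-1}t)$, so that $s\cdot f=\delta_s\star f$ for $f\in A$. The formula $\widetilde f(t)=f(t^{-1})\Delta(t^{-1})$, where $\Delta$ is the modular function, defines an isometric anti-automorphism of $A$ which is its own inverse. Since $A$ has a bounded approximate identity, the products $a\star b$ span a dense subspace of $A$.

Amenability of $G$ means the existence of a left-invariant mean on $L^\infty(G)$; see \cite{Paterson}. We need the following form of Kesten's criterion.

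\begin{lemma}\label{gap}
Suppose that $G$ is not amenable. Then there are a power $q\ge2$ of $2$ and $s_1,\ldots,s_q\in G$ such that the operator $W:\xi\mapsto q^{-1}\sum_{i=1}^q s_i\cdot\xi$ on $L^2(G)$ has norm $\beta<1$.
\end{lemma}
\begin{proof}
Assume otherwise. Given a finite set $F\subset G$, choose a list $s_1,\ldots,s_q$, with $q$ a power of $2$, which includes the identity and all of $F$. For each unit vector $\xi$, we have
\[
q^{-2}\sum_{i,i'}\norm{s_i\cdot\xi-s_{i'}\cdot\xi}_2^2=2-2\norm{W\xi}_2^2\,.
\]
Since $\norm W=1$, we can make $\max_{s\in F}\norm{s\cdot\xi-\xi}_2$ arbitrarily small. The function $f=\abs\xi^2$ satisfies $\norm{s\cdot f-f}_1\le2\norm{s\cdot\xi-\xi}_2$. A weak$^*$ accumulation point of a net of such functions is a left-invariant mean, a contradiction.
\end{proof}

\subsection{Banach homology}

\noindent Our terminology is that of \cite{Helemskii} and \cite{DDPR}. A morphism $T:X\to Y$ of left modules is an \emph{admissible monomorphism} if it has a bounded linear left inverse. A left module $E$ is \emph{injective} if, for each such $T$, every morphism $X\to E$ has the form $R\circ T$ for some morphism $R:Y\to E$. It is \emph{flat} if the right module $E'$ is injective. We set
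\[
E_0=\{x\in E: a\cdot x=0\ \ (a\in A)\}\,,
\]
a closed subspace of $E$. The module is \emph{faithful} if $E_0=\{0\}$, and it has \emph{non-zero action} if $E_0\ne E$.

Suppose that $G$ is amenable. By the theorems of Johnson and Helemskii \cite[VII.2.29]{Helemskii}, all dual modules are then injective and all modules are flat. This applies to the faithful module $\C$ on which $a\in A$ acts as multiplication by $\int_G a\dd m$.

For every $G$ and every Banach space $F$, the space $\B(A,F)$, with the action $(a\cdot T)(b)=T(b\star a)$, is a faithful, injective module. Indeed, $A$ is a projective right module \cite[IV.2.17]{Helemskii}, and so $\B(A,F)$ is a retract of a cofree module.

\section{Expanders over a locally compact group}\label{expanders}

\noindent In this section, we shall show how to send any number of copies of a non-amenable group into a fixed number of copies, by left translations, with very little overlap.

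\begin{definition}
Take $M,k,d\in\N$ and $\gamma\in(0,1]$. Consider a family of pairs
\[
(s_{j,i},\,l_{j,i})\in G\times\N_k\qquad(j\in\N_M,\ i\in\N_d)\,.
\]
For an $M$-tuple $C=(C_1,\ldots,C_M)$ of Borel sets of finite measure in $G$, set
\[
\Gamma_l(C)=\bigcup\{s_{j,i}C_j: l_{j,i}=l\}\qquad(l\in\N_k)\,.
\]
The family is an \emph{$(M,k,\gamma)$-expander} of \emph{degree} $d$ if, for every such $C$, we have
\begin{equation}\label{expansion}
\sum_{l=1}^k m(\Gamma_l(C))\ge\gamma\, d\sum_{j=1}^M m(C_j)\,.
\end{equation}
\end{definition}

The left-hand side of \eqref{expansion} is at most $d\sum_j m(C_j)$, so $1-\gamma$ bounds the proportion lost through overlaps. The existence of an $(M,k,\gamma)$-expander is clearly preserved when $M$ or $\gamma$ is decreased or $k$ is increased. We shall use other finite index sets when convenient.

\begin{lemma}\label{composition}
Suppose that $G$ has an $(M,k,\gamma)$-expander and a $(k,k',\gamma')$-expander. Then $G$ has an $(M,k',\gamma\gamma')$-expander.
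\end{lemma}
\begin{proof}
Let the families be $(s_{j,i},l_{j,i})$ and $(s'_{l,i'},l'_{l,i'})$, of degrees $d$ and $d'$. To $j$ and $(i,i')$ assign the pair $(s'_{l,i'}s_{j,i},\,l'_{l,i'})$, where $l=l_{j,i}$. This family has degree $dd'$, and it sends $C$ to $\Gamma'(\Gamma(C))$. Now apply \eqref{expansion} twice.
\end{proof}

The next lemma is the usual probabilistic construction of finite lossless expanders.

\begin{lemma}\label{hash}
Let $I$ be a non-empty, finite set, take $n,r\in\N$, and set $D=\lceil 3n\log(3\abs I)\rceil$. Then there are maps $h_1,\ldots,h_D:I\to\N_{4nr}$ such that
\[
\sum_{u=1}^D\abs{h_u(S)}\ge\Big(1-\frac1n\Big)D\abs S\qquad(S\subset I,\ \abs S\le r)\,.
\]
\end{lemma}
\begin{proof}
Choose all the values $h_u(y)$ independently and uniformly. Fix $S$ with $\abs S=p\in\N_r$, and reveal the $Dp$ values $h_u(y)$ with $y\in S$ one at a time. Call a value a repeat if it equals an earlier value of the same map. The number of repeats is $X=Dp-\sum_u\abs{h_u(S)}$. Given the past, each value is a repeat with probability at most $1/(4n)$, and so $\mathbb{E}(2^X)\le\exp(Dp/(4n))$. Since $\log2-1/4>1/3$, Markov's inequality gives
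\[
\mathbb{P}(X>Dp/n)\le\exp(-Dp/(3n))\le(3\abs I)^{-p}\,.
\]
There are at most $\abs I^p$ sets of size $p$, and so the probability that some $S$ fails is at most $\sum_{p\ge1}3^{-p}<1$.
\end{proof}

Now suppose that $G$ is not amenable, and fix $q$, $s_1,\ldots,s_q$, $W$, and $\beta$ as in Lemma \ref{gap}. Take $L\in\N$, set $Q=q^L$, and let $\F$ be the field with $Q$ elements. List the $Q$ products $s_{i_1}\cdots s_{i_L}$, with multiplicity, as $(w_a:a\in\F)$, so that
\[
\frac1Q\sum_{a\in\F}w_a\cdot\xi=W^L\xi\qquad(\xi\in L^2(G))\,.
\]
Take $n\le Q$ and distinct elements $z_1,\ldots,z_n\in\F$, and define
\[
g_{j,i}=w_{a+bz_i}\qquad(j=(a,b)\in\F^2,\ i\in\N_n)\,.
\]

\begin{lemma}\label{sparse}
Take $r\in\N$ with $r\ge n^3Q^2\beta^{2L}$, and let $C_j$ $(j\in\F^2)$ be Borel sets of finite measure. Set $\sigma=\sum_j m(C_j)$, and
\[
S(t)=\{(j,i)\in\F^2\times\N_n: t\in g_{j,i}C_j\}\quad(t\in G)\,,\qquad H=\{t\in G:\abs{S(t)}>r\}\,.
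\]
Then $\int_{G\setminus H}\abs{S(t)}\dd m(t)\ge(n-2)\sigma$.
\end{lemma}
\begin{proof}
We have $\int_G\abs{S(t)}\dd m(t)=n\sigma$, and hence $m(H)\le n\sigma/r$. For $t\in G$, let $d_j(t)$ be the number of $i\in\N_n$ with $g_{j,i}t\in H$. Since $d_j\le1+d_j(d_j-1)$, we have
\[
\int_H\abs{S(t)}\dd m(t)=\sum_j\int_{C_j}d_j\dd m\le\sigma+\sum_{i\ne i'}\sum_j m\big(g_{j,i}^{-1}H\cap g_{j,i'}^{-1}H\big)\,.
\]
For $i\ne i'$, the map $(a,b)\mapsto(a+bz_i,\,a+bz_{i'})$ is a bijection of $\F^2$. Thus the inner sum is
\[
\sum_{a,a'\in\F}m\big(w_a^{-1}H\cap w_{a'}^{-1}H\big)=Q^2\norm{(W^L)^*\chi_H}_2^2\le Q^2\beta^{2L}m(H)\,.
\]
It follows that $\int_H\abs{S(t)}\dd m(t)\le\sigma+n^3Q^2\beta^{2L}\sigma/r\le2\sigma$, as required.
\end{proof}

\begin{proposition}\label{stage}
Suppose that $G$ is not amenable. Then there are $q\ge2$ and $L_0\ge2$ such that $G$ has a $(q^{2L},\,q^{2L-2}-1,\,1-3/L^2)$-expander for each integer $L>L_0$.
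\end{proposition}
\begin{proof}
We retain the above notation, with $n=L^2$ and $r=\lfloor n^3Q^2\beta^{2L}\rfloor+1$; certainly $3<n\le Q$ for large $L$. Apply Lemma \ref{hash} to $I=\F^2\times\N_n$. To $j\in\F^2$ and $(i,u)\in\N_n\times\N_D$ assign the pair
\[
\big(g_{j,i},\,(u,h_u(j,i))\big)\in G\times(\N_D\times\N_{4nr})\,.
\]
This is a family of degree $nD$. Take $C=(C_j)$, with $\sigma$, $S(t)$, and $H$ as in Lemma \ref{sparse}. Then $t\in\Gamma_{(u,v)}(C)$ if and only if $v\in h_u(S(t))$. Hence, by Lemmas \ref{hash} and \ref{sparse},
\[
\sum_{u,v}m(\Gamma_{(u,v)}(C))=\int_G\sum_{u=1}^D\abs{h_u(S(t))}\dd m(t)\ge\Big(1-\frac1n\Big)D(n-2)\sigma\ge\Big(1-\frac3n\Big)nD\sigma\,.
\]
So we have a $(Q^2,\,4nrD,\,1-3/L^2)$-expander. As $L\to\infty$, we have $D=O(L^3)$, and so
\[
4nrD/Q^2=O\big(L^{11}\beta^{2L}+L^5q^{-2L}\big)\to0\,.
\]
Thus $4nrD\le q^{2L-2}-1$ for all sufficiently large $L$.
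\end{proof}

\begin{theorem}\label{lossless}
Suppose that $G$ is not amenable, and take $\gamma\in(0,1)$. Then there is $k\in\N$ such that $G$ has an $(M,k,\gamma)$-expander for every $M\in\N$.
\end{theorem}
\begin{proof}
Choose an integer $L_1\ge L_0$ with $\sum_{L>L_1}3/L^2\le1-\gamma$, and set $k=q^{2L_1}$. Given $M$, choose $L_2>L_1$ with $q^{2L_2}\ge M$. By Proposition \ref{stage}, there is a $(q^{2L},q^{2L-2},1-3/L^2)$-expander for each of $L=L_2,L_2-1,\ldots,L_1+1$. Compose these by Lemma \ref{composition}, noting that $\prod_{L>L_1}(1-3/L^2)\ge\gamma$.
\end{proof}

In the presence of a free subgroup, one copy of $G$ is enough.

\begin{proposition}\label{free}
Suppose that $G$ has a discrete subgroup $H$ which is free of rank two. Then $G$ has an $(M,1,1-1/d)$-expander for all $M\ge1$ and $d\ge2$.
\end{proposition}
\begin{proof}
Choose $Md$ elements $s_{j,i}$ which freely generate a subgroup of $H$. Let $S_1,\ldots,S_M$ be finite subsets of $H$, and set $S=\bigcup_{j,i}s_{j,i}S_j$. Form a bipartite graph by joining each pair $(j,h)$, where $h\in S_j$, to $s_{j,i}h\in S$ by an edge labelled $(j,i)$. Adjacent edges have different labels, so a cycle would give a non-trivial relation between the $s_{j,i}$. Thus the graph is a forest, and has no more edges than vertices. This gives
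\begin{equation}\label{forest}
\abs S\ge(d-1)\sum_j\abs{S_j}\,.
\end{equation}

By regularity, it suffices to check \eqref{expansion} for compact sets $C_j$. Take an open neighbourhood $U$ of the identity such that the sets $hU$ $(h\in H)$ are pairwise disjoint, and cover $\bigcup_jC_j$ by $Ut_1,\ldots,Ut_p$. Set $B=\bigcup_a\big(Ut_a\setminus\bigcup_{b<a}HUt_b\big)$. The sets $hB$ $(h\in H)$ are pairwise disjoint and cover each $C_j$, and
\[
m(Y)=\int_B\abs{\{h\in H:ht\in Y\}}\dd m(t)
\]
for each Borel set $Y\subset HB$. Now apply \eqref{forest} with $S_j=\{h\in H:ht\in C_j\}$, and integrate over $t\in B$.
\end{proof}

\section{Pseudo-amenable groups}\label{pseudo}

\noindent The following notion was introduced for discrete groups in \cite[Definition 5.5]{DP}; for the general case, see \cite[\S5]{Pham}.

\begin{definition}
The group $G$ is \emph{pseudo-amenable} if, for each $\varepsilon>0$, there is $n\in\N$ with the following property: for each finite set $F\subset G$ with $\abs F\ge n$, there is a compact set $C\subset G$ with $m(FC)<\varepsilon\abs Fm(C)$.
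\end{definition}

\begin{theorem}\label{pseudo-amenable}
Suppose that $G$ is not amenable. Then there is $\delta>0$ such that $G$ has arbitrarily large finite subsets $F$ for which $m(FC)\ge\delta\abs Fm(C)$ for every compact set $C\subset G$.

Consequently, a locally compact group is pseudo-amenable if and only if it is amenable.
\end{theorem}
\begin{proof}
Take $k$ as in Theorem \ref{lossless} for $\gamma=1/2$, and set $\delta=1/(2k)$. Given $M$, let $F$ be the set of elements $s_{j,i}$ that occur in an $(M,k,1/2)$-expander, say of degree $d$; then $\abs F\le Md$. For a compact set $C$, each set $\Gamma_l(C,\ldots,C)$ is contained in $FC$, and so \eqref{expansion} gives
\[
\abs Fm(C)\ge m(FC)\ge\delta Md\,m(C)\ge\delta\abs Fm(C)\,.
\]
On taking $m(C)>0$, we see also that $\abs F\ge\delta M$. This proves the first assertion, and shows that $G$ is not pseudo-amenable.

If a group is amenable, then F{\o}lner's condition gives, for each finite set $F$, a compact set $C$ with $m(FC)<2m(C)$. So the group is pseudo-amenable.
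\end{proof}

\section{Embeddings of free modules}

\noindent We shall now turn expanders into admissible monomorphisms of right modules. Let us say that an operator $\Phi$ from $A^M$ or $\lone(A)$ into $A^k$ is \emph{stochastic} if
\begin{equation}\label{stochastic}
(\Phi f)_l=\sum_j\mu_{j,l}\star f_j\qquad(l\in\N_k)\,,
\end{equation}
where the $\mu_{j,l}$ are finitely supported, positive measures on $G$ with $\sum_l\norm{\mu_{j,l}}=1$ for each $j$. Stochastic operators are positive contractions, and their compositions and finite direct sums are stochastic.

\begin{proposition}\label{linear}
Suppose that $G$ has an $(M,k,1-\varepsilon)$-expander, where $0\le\varepsilon<1/2$. Then there is a stochastic operator $\Phi:A^M\to A^k$ which has a left inverse of norm at most $(1-2\varepsilon)^{-1}$.
\end{proposition}
\begin{proof}
Let the expander have degree $d$, and define
\[
(\Phi f)_l=\frac1d\sum\{s_{j,i}\cdot f_j: l_{j,i}=l\}\,.
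\]
Let $K$ be the set of families $\varphi=(\varphi_{j,i})$ of non-negative elements of $L^\infty(G)$ such that $\sum\{\varphi_{j,i}:l_{j,i}=l\}\le1$ for each $l$. This set is convex and weak$^*$-compact. For $\varphi\in K$, set
\[
u_j(\varphi)=\frac1d\sum_{i=1}^d s_{j,i}^{-1}\cdot\varphi_{j,i}\qquad(j\in\N_M)\,.
\]
We \emph{claim} that some $\varphi\in K$ satisfies $u_j(\varphi)\ge1-\varepsilon$ for all $j$.

Take $f\in A^M$ with $f\ge0$. For each $l$, partition $G$ according to which of the functions $s_{j,i}\cdot f_j$ with $l_{j,i}=l$ is the largest, breaking ties by a fixed ordering. Let the $\varphi_{j,i}$ be the characteristic functions of the pieces. Set $C^\tau=(\{f_j>\tau\}:j\in\N_M)$ for $\tau>0$. Then \eqref{expansion} gives
\begin{equation}\label{layers}
\sum_j\pair{f_j}{u_j(\varphi)}=\frac1d\sum_l\int_G\max_{l_{j,i}=l}(s_{j,i}\cdot f_j)\dd m
=\frac1d\int_0^\infty\sum_l m(\Gamma_l(C^\tau))\dd\tau\ge(1-\varepsilon)\norm f\,,
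\end{equation}
where an empty maximum is $0$. The set of $v\in L^\infty_{\mathbb R}(G)^M$ with $v\le u(\varphi)$ for some $\varphi\in K$ is convex and weak$^*$-closed. Assume that it omits the constant tuple $1-\varepsilon$. Then some $f\in L^1_{\mathbb R}(G)^M$ has supremum less than $(1-\varepsilon)\sum_j\int_Gf_j\dd m$ on this set. Since the supremum is finite, $f\ge0$, and this contradicts \eqref{layers}. So the claim holds.

With $\varphi$ as in the claim, define $\Psi_0:A^k\to A^M$ by
\[
(\Psi_0h)_j=\sum_{i=1}^d s_{j,i}^{-1}\cdot(\varphi_{j,i}\,h_{l_{j,i}})\,.
\]
Since $\varphi\in K$, the operator $\Psi_0$ is a positive contraction. Take $f\ge0$. Retaining only the term $d^{-1}s_{j,i}\cdot f_j$ of $(\Phi f)_{l_{j,i}}$, we see that $(\Psi_0\Phi f)_j\ge u_j(\varphi)f_j\ge(1-\varepsilon)f_j$. Thus $P:=\Psi_0\Phi-(1-\varepsilon)I$ is positive, and
\[
\norm{Pf}=\norm{\Psi_0\Phi f}-(1-\varepsilon)\norm f\le\varepsilon\norm f\qquad(f\ge0)\,.
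\]
Hence $\norm P\le\varepsilon$, and so $\Psi_0\Phi$ has an inverse of norm at most $(1-2\varepsilon)^{-1}$. The required left inverse is $(\Psi_0\Phi)^{-1}\Psi_0$.
\end{proof}

\begin{theorem}\label{embedding}
Suppose that $G$ is not amenable. Then there are $k\in\N$ and a stochastic operator $\Phi:\lone(A)\to A^k$ which has a bounded left inverse. If $G$ has a discrete subgroup which is free of rank two, then we can take $k=1$.
\end{theorem}
\begin{proof}
Take $q$ and $L_0$ from Proposition \ref{stage}, and set $k_n=q^{2(L_0+n)}-1$ for $n\ge0$, and $k=k_0$. By Propositions \ref{stage} and \ref{linear}, for each $n\in\N$ there is a stochastic operator
\[
\Phi_n:A\oplus A^{k_n}\to A^{k_{n-1}}
\]
with a left inverse $\Psi_n$ of norm at most $c_n:=(1-6/(L_0+n)^2)^{-1}$. Note that $c_n\ge1$ and $c:=\prod_nc_n<\infty$.

For a finitely supported sequence $f=(f_1,\ldots,f_N,0,0,\ldots)$ in $A$, set
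\[
\Phi f=\Phi_1\big(f_1,\Phi_2(f_2,\ldots,\Phi_N(f_N,0)\ldots)\big)\,.
\]
This does not depend on the choice of $N$, and $\Phi$ extends to a stochastic operator on $\lone(A)$.

Given $h_0\in A^k$, define $f_n\in A$ and $h_n\in A^{k_n}$ recursively by $(f_n,h_n)=\Psi_nh_{n-1}$. By induction,
\[
\norm{f_1}+\cdots+\norm{f_N}+\norm{h_N}\le c_1\cdots c_N\norm{h_0}\qquad(N\in\N)\,,
\]
and so $\Psi:h_0\mapsto(f_n)$ is an operator from $A^k$ to $\lone(A)$ of norm at most $c$. We have $\Psi\Phi f=f$ for finitely supported $f$, and hence for all $f\in\lone(A)$.

For the final assertion, follow $\Phi$ by the operator $A^k\to A$ that is given by Propositions \ref{free} (with $d=4$) and \ref{linear}.
\end{proof}

\section{Injectivity and flatness}

\noindent Let $E$ be a left module, and write $x\equiv y$ when $x-y\in E_0$. We set $J=\B(A,E)$. In order to work with left translations, we transport the usual action on $J$ by the map $f\mapsto\widetilde f$. Thus, for $a,f\in A$, $s\in G$, $T\in J$, and $x\in E$, we define
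\[
(a\cdot T)(f)=T(\widetilde a\star f)\,,\qquad(s\cdot T)(f)=T(s^{-1}\cdot f)\,,\qquad(\Pi x)(f)=\widetilde f\cdot x\,.
\]
Then $J$ is a left module, $\Pi:E\to J$ is a morphism, $G$ acts isometrically on $J$, and $a\cdot(s\cdot T)=(a\star\delta_s)\cdot T$.

\begin{lemma}\label{retraction}
Suppose that $E$ is injective. Then there are $\rho\in\B(J,E)$ and a bounded family $(U_s:s\in G)$ of operators on $E$ such that
\[
\rho(\Pi x)\equiv x\quad\text{and}\quad\rho(s\cdot T)\equiv U_s\rho(T)\qquad(x\in E,\ s\in G,\ T\in J)\,.
\]
\end{lemma}
\begin{proof}
The space $E\oplus J$ is a left module for the action $a\cdot(x,T)=(T(\widetilde a),\,a\cdot T)$, and $x\mapsto(x,\Pi x)$ is an admissible monomorphism of $E$ into this module. So there is a morphism $R:E\oplus J\to E$ with $R(x,\Pi x)=x$ for all $x\in E$. Set $\rho(T)=R(0,T)$. Since $A$ annihilates each $(x,0)$, we have $R(x,T)\equiv\rho(T)$. It follows that $\rho(\Pi x)\equiv x$ and $a\cdot\rho(T)\equiv\rho(a\cdot T)$.

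Set $U_sx=\rho(s\cdot\Pi x)$, so that $\norm{U_s}\le\norm\rho\norm\Pi$. For $a\in A$, we have
\[
a\cdot\rho(s\cdot T)\equiv\rho((a\star\delta_s)\cdot T)\equiv(a\star\delta_s)\cdot\rho(T)\,.
\]
The same formula with $\Pi\rho(T)$ in place of $T$ gives $a\cdot U_s\rho(T)\equiv(a\star\delta_s)\cdot\rho(T)$. Hence $z=\rho(s\cdot T)-U_s\rho(T)$ satisfies $(b\star a)\cdot z=0$ for all $a,b\in A$, and so $z\in E_0$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $G$ is not amenable. Then there is $k\in\N$ such that the following hold for every injective Banach left $L^1(G)$-module $E$:
\begin{enumerate}
\item if $E$ is faithful, then $E^k\cong\linf(E)$;
\item if $E$ has non-zero action, then $E$ contains an isomorphic copy of $\linf$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $k$ and $\Phi$ as in Theorem \ref{embedding}. Let $\Psi$ be a bounded left inverse of $\Phi$, and let $\mu_{n,l}$ be the measures in \eqref{stochastic}. Take $\rho$ and $U_s$ as in Lemma \ref{retraction}.

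For $x=(x_n)\in\linf(E)$, define $S_x:\lone(A)\to E$ by $S_x(f)=\sum_n(\Pi x_n)(f_n)$, so that $\norm{S_x}\le\norm\Pi\norm x$. There are unique $T_1,\ldots,T_k\in J$ with
\[
(S_x\circ\Psi)(h)=\sum_{l=1}^kT_l(h_l)\qquad(h\in A^k)\,.
\]
They depend linearly and boundedly on $x$. Define bounded operators $\iota:\linf(E)\to E^k$ and $P:E^k\to\linf(E)$ by
\[
\iota x=(\rho(T_1),\ldots,\rho(T_k))\,,\qquad(Py)_n=\sum_{l=1}^k\sum_{s\in G}\mu_{n,l}(\{s\})\,U_{s^{-1}}y_l\,.
\]
Evaluate the identity $S_x\circ\Psi\circ\Phi=S_x$ at the sequence with $f\in A$ in place $n$ and $0$ elsewhere. We obtain $\sum_lT_l(\mu_{n,l}\star f)=(\Pi x_n)(f)$, that is,
\[
\sum_{l=1}^k\sum_{s\in G}\mu_{n,l}(\{s\})\,s^{-1}\cdot T_l=\Pi x_n\,.
\]
On applying $\rho$ to this finite sum and using Lemma \ref{retraction}, we see that
\begin{equation}\label{section}
(P\iota x)_n\equiv x_n\qquad(x\in\linf(E),\ n\in\N)\,.
\end{equation}

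(i) Here $E_0=\{0\}$, so that $P\iota$ is the identity on $\linf(E)$. Lemma \ref{decomposition} gives the result.

(ii) Take $z\in E\setminus E_0$, and define $V:\linf\to E^k$ by $V\alpha=\iota((\alpha_nz))$. By \eqref{section}, we have $\norm\alpha\,{\rm dist}(z,E_0)\le\norm P\norm{V\alpha}$. So $V$ is an isomorphic embedding, and at least one of its $k$ components is not weakly compact. Now apply Theorem \ref{classical}(i).
\end{proof}

\begin{corollary}\label{flat}
Suppose that $G$ is not amenable, and let $X$ be a flat left module with non-zero action. Then $X$ contains a complemented copy of $\lone$.
\end{corollary}
\begin{proof}
The right module $X'$ is injective. Since $a\mapsto\widetilde a$ is an anti-automorphism, $X'$ is an injective left module for the action $a\cdot\lambda=\lambda\cdot\widetilde a$, and this action is non-zero. Apply Theorems \ref{main}(ii) and \ref{classical}(ii).
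\end{proof}

\begin{corollary}\label{powers}
Let $G$ be a countable, discrete, non-amenable group, and let $E$ be a Banach space. Then some finite power of $E$ is isomorphic to a faithful, injective module if and only if some finite power of $E$ is isomorphic to $\linf(E)$.
\end{corollary}
\begin{proof}
If $E^r$ is isomorphic to such a module, then $E^{rk}\cong\linf(E^r)\cong\linf(E)$. For the converse, $\linf(E)\cong\B(\lone(G),E)$, which is a faithful, injective module.
\end{proof}

We gather our characterizations of amenability into one statement.

\begin{theorem}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item $G$ is pseudo-amenable;
\item some injective module with non-zero action contains no copy of $\linf$;
\item some flat module with non-zero action contains no complemented copy of $\lone$;
\item some faithful, injective module $E$ has no finite power isomorphic to $\linf(E)$.
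\end{enumerate}
\end{theorem}
\begin{proof}
Clauses (i) and (ii) are equivalent by Theorem \ref{pseudo-amenable}. If $G$ is amenable, then the module $\C$ satisfies (iii), (iv), and (v). If not, then these clauses fail, by Theorem \ref{main} and Corollary \ref{flat}.
\end{proof}

\begin{remark}
A reflexive space contains neither $\linf$ nor $\lone$, and so we recover Racher's theorem and \cite[Theorems 9.6 and 9.8]{DDPR}. More generally, a dual module with non-zero action which is separable or weakly sequentially complete is injective if and only if $G$ is amenable. The dual of a $C^*$-algebra is weakly sequentially complete, and so a module with non-zero action whose underlying space is a $C^*$-algebra is flat if and only if $G$ is amenable.
\end{remark}

\section{The case where $k=1$}\label{one}

\noindent We shall now give conditions under which no power is needed in Theorem \ref{main}. One of them requires a separate argument, based on boundary theory.

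We use the following theorem of Furstenberg; see \cite[Chapter III]{Glasner}. If $G$ is not amenable, then $G$ acts continuously on a compact space $X$ with more than one point in such a way that the weak$^*$-closure of the orbit of each Radon probability measure on $X$ contains every point mass. The space $X$ is infinite, since otherwise it would carry an invariant probability measure.

\begin{lemma}\label{contraction}
Suppose that $G$ is not amenable. Then there are pairwise disjoint, open sets $B_1,B_2,\ldots$ in $G$ such that
\[
\inf_{s\in G}\nu(G\setminus sB_n)=0\qquad(n\in\N)
\]
for every finite, positive, finitely additive measure $\nu$ on the Borel subsets of $G$.
\end{lemma}
\begin{proof}
Take $X$ as above, fix $x_0\in X$, and choose pairwise disjoint, non-empty, open sets $O_n$ in $X$. Set $B_n=\{t\in G:tx_0\in O_n\}$. We may suppose that $\nu(G)=1$, so that $f\mapsto\int_Gf(tx_0)\dd\nu(t)$ defines a Radon probability measure on $X$. Take $f\in C(X)$ with $0\le f\le\chi_{O_n}$ and $\max f=1$. For each $\varepsilon>0$, there is $s\in G$ with $\int_Gf(s^{-1}tx_0)\dd\nu(t)>1-\varepsilon$. The integrand is at most $\chi_{sB_n}(t)$, and so $\nu(sB_n)>1-\varepsilon$.
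\end{proof}

\begin{theorem}\label{exact}
Suppose that $G$ is not amenable, and let $E$ be a faithful, injective left module. Then $E\cong\linf(E)$ in each of the following cases:
\begin{enumerate}
\item $G$ has a discrete subgroup which is free of rank two;
\item $E^2$ is isomorphic to a complemented subspace of $E$;
\item $E$ is isomorphic, as a Banach space, to the dual of a separable space.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We can take $k=1$ in Theorem \ref{embedding}, and hence in Theorem \ref{main}.

(ii) By iteration, $E^k\cong\linf(E)$ is isomorphic to a complemented subspace of $E$. Apply Lemma \ref{decomposition}.

(iii) After renorming, $E=Z'$ for a separable space $Z$; we do not suppose that the action is weak$^*$-continuous. Let $(\xi_i)$ be a dense sequence in the unit ball of $Z$. Take $\rho$ and $U_s$ as in Lemma \ref{retraction}, where the congruences are now equalities.

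For $T\in J$ and a Borel set $B$, define $T_B(f)=T(\chi_Bf)$; note that $s\cdot T_B=(s\cdot T)_{sB}$. Given countably many pairwise disjoint Borel sets $B_\alpha$ and a bounded family $(T_\alpha)$ in $J$, the series $\sum_\alpha(T_\alpha)_{B_\alpha}$ converges pointwise on $A$ to an operator of norm at most $\sup_\alpha\norm{T_\alpha}$. It follows that
\[
\nu_i(B)=\sup\{\abs{\pair{\xi_i}{\rho(T_B)}}:T\in J,\ \norm T\le1\}
\]
defines a finitely additive, positive measure with $\nu_i(G)\le\norm\rho$. Indeed, subadditivity is clear. For the reverse inequality on two disjoint sets, multiply two operators by suitable unimodular scalars, restrict them to the two sets, and add. Set $\nu=\sum_i2^{-i}\nu_i$.

By Lemma \ref{contraction}, there are pairwise disjoint, open sets $B_{n,p}$ and elements $s_{n,p}\in G$, for $n,p\in\N$, such that $\nu(G\setminus s_{n,p}B_{n,p})<1/p$. Define a bounded operator $\iota:\linf(E)\to E$ by
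\[
\iota x=\rho(T)\,,\quad\text{where}\quad T=\sum_{n,p}\big(s_{n,p}^{-1}\cdot\Pi x_n\big)_{B_{n,p}}\,.
\]
Fix $n$ and $p$, and write $s=s_{n,p}$ and $B=B_{n,p}$. Then $(s\cdot T)_{sB}=s\cdot T_B=(\Pi x_n)_{sB}$. So the operator $S=s\cdot T-\Pi x_n$ satisfies $S=S_{G\setminus sB}$ and $\norm S\le2\norm\Pi\norm x$. Since $\rho(S)=U_s\iota x-x_n$, we obtain
\[
\abs{\pair{\xi_i}{U_{s_{n,p}}\iota x-x_n}}\le2^{i+1}\norm\Pi\norm x/p\qquad(i\in\N)\,.
\]
The operators $U_s$ are uniformly bounded, and so $U_{s_{n,p}}\iota x\to x_n$ in the weak$^*$ topology as $p\to\infty$.

Fix a free ultrafilter on $\N$. For $y\in E$, let $(Py)_n$ be the weak$^*$ limit of $(U_{s_{n,p}}y:p\in\N)$ along this ultrafilter. Then $P:E\to\linf(E)$ is a bounded operator, and $P\iota$ is the identity. Again apply Lemma \ref{decomposition}.
\end{proof}

Case (i) covers every non-amenable, almost connected group \cite[Theorem 3.8]{Paterson}.

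\begin{corollary}
Let $G$ be non-amenable, and let $E$ be a Banach space. Suppose either that $G$ is countable and discrete and that {\rm(i)} or {\rm(ii)} of Theorem {\rm\ref{exact}} holds, or that $G$ is second countable and that {\rm(iii)} holds. Then $E$ is isomorphic to a faithful, injective Banach left $L^1(G)$-module if and only if $E\cong\linf(E)$.
\end{corollary}
\begin{proof}
Necessity is Theorem \ref{exact}. For sufficiency, it is enough to show that the faithful, injective module $\B(A,E)$ is isomorphic to $\linf(E)$. This is clear when $G$ is countable and discrete. In the other case, $E\cong Z'$ for some $Z$, and $L^\infty(G)\cong\linf$ by Pe{\l}czy\'nski's theorem \cite{Pelczynski}, because $L^1(G)$ is separable and infinite-dimensional. Thus
\[
\B(A,E)\cong\B(Z,L^\infty(G))\cong\B(Z,\linf)\cong\linf(E)\,.\qedhere
\]
\end{proof}

\begin{remark}
We do not know whether $E\cong\linf(E)$ for every faithful, injective module over every non-amenable group. It would suffice to find, in each such group, one $(2,1,\gamma)$-expander with $\gamma>1/2$: the operator $A^2\to A$ of Proposition \ref{linear} could then be iterated to reduce $k$ to $1$ in Theorem \ref{embedding}.
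\end{remark}

\end{document}
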